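\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{array}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}

\begin{document}

\title{On best of both worlds allocations that are epistemically EFX}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible items to $n$ equally entitled agents. The ex-post requirement is epistemic envy-freeness up to any item (EEFX), and the ex-ante requirement is proportionality. For additive goods, the two requirements were known to be compatible when $n \le 3$. We prove that they are compatible for every $n$, both for goods and for chores. The lottery is uniform over $n$ allocations, and is computed in strongly polynomial time. The result for goods extends to all valuations that are cancelable and subadditive, such as budget-additive valuations.

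In our algorithm every agent builds a greedy partition of her own. A priority order over the agents is then passed backwards through the steps of these partitions, and this determines a picking sequence. For arbitrary subadditive valuations, we use a different construction to obtain EEFX ex-post together with half of the proportional share ex-ante.
\end{abstract}

\section{Introduction}

When heirs divide an estate, or colleagues divide a list of duties, every outcome may leave someone envious. One remedy is to hold a lottery, so that the division is fair in expectation. Another is to tolerate envy as long as it is very small. This paper is about using both remedies at once.

We have a set $\items$ of $m$ indivisible items and a set $\agents$ of $n$ agents, all equally entitled. An {\em allocation} $(A_1, \ldots, A_n)$ hands out all the items, and agent $i$ receives the (possibly empty) bundle $A_i$. A {\em lottery} is a probability distribution over allocations. We write $[t]$ for $\{1, \ldots, t\}$.

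Except where we speak of chores, the items are goods. Agent $i$ then has a valuation $v_i : 2^{\items} \rightarrow \mathbb{R}$ that is monotone non-decreasing and has $v_i(\emptyset) = 0$. Three classes of valuations play a role.

\begin{itemize}
\item Additive: $v(S) = \sum_{e \in S} v(e)$.
\item Cancelable~\cite{BCFF22}: if $v(S) \ge v(T)$ and $e \notin S \cup T$, then $v(S \cup \{e\}) \ge v(T \cup \{e\})$.
\item Subadditive: $v(S \cup T) \le v(S) + v(T)$.
\end{itemize}

Additive valuations belong to both of the other classes. So do budget-additive valuations and unit-demand valuations.

An ex-post requirement has to hold in every allocation that the lottery may select. A much studied requirement is {\em envy-freeness up to any good} (EFX)~\cite{CKMPSW19}, which asks that $v_i(A_i) \ge v_i(A_j \setminus \{e\})$ for all agents $i,j$ and every $e \in A_j$. Caragiannis, Garg, Rathi, Sharma and Varricchio~\cite{CGRSV23} introduced its epistemic version. Here an agent sees only her own bundle. She is content if the other items {\em could} be distributed so that her EFX conditions hold.

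\begin{definition}
\label{def:EEFX}
A bundle $A$ is {\em EEFX} for a valuation $v$ if $\items \setminus A$ can be partitioned into $n-1$ (possibly empty) sets $B_1, \ldots, B_{n-1}$ such that
$$v(B_j \setminus \{e\}) \le v(A) \quad \mbox{for every $j$ and every $e \in B_j$.}$$
These sets are a {\em certificate} for $A$. An allocation is EEFX if $A_i$ is EEFX for $v_i$, for every agent $i$.
\end{definition}

This is the strong form of the definition, in which $e$ may have value~0. For additive valuations, EEFX implies proportionality up to one good and a constant fraction of the maximin share (MMS)~\cite{CGRSV23}.

An ex-ante requirement concerns the expected value of an agent's bundle.

\begin{definition}
\label{def:prop}
A lottery is {\em ex-ante $\eta$-proportional} if $E[v_i(A_i)] \ge \eta \cdot \frac{1}{n} v_i(\items)$ for every agent $i$. For $\eta = 1$ we call it {\em ex-ante proportional}.
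\end{definition}

No $\eta > 1$ is achievable when the agents share the same nonzero additive valuation.

For {\em chores}, agent $i$ has a monotone non-decreasing cost function $c_i$ with $c_i(\emptyset) = 0$. The condition on a certificate becomes $c_i(A \setminus \{e\}) \le c_i(B_j)$ for every $j$ and every $e \in A$. Ex-ante proportionality becomes $E[c_i(A_i)] \le \frac{1}{n} c_i(\items)$.

Each of the two requirements can be met by itself. Results that meet an ex-ante and an ex-post requirement together are known as {\em best of both worlds} results~\cite{FSV20}. The question that we address is whether some lottery over EEFX allocations is always ex-ante proportional.

\subsection{Known results}

For additive valuations, an EEFX allocation can be found in polynomial time~\cite{CGRSV23}. Akrami and Rathi~\cite{AR25} proved existence for all monotone valuations. These results are deterministic, and carry no ex-ante guarantee.

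For two additive agents EEFX is the same as EFX, and an ex-ante proportional lottery over EFX allocations is known to exist (see~\cite{FMNP24, BF26}). The result closest to ours is that of Babaioff and Frosh~\cite{BF26}. For three additive agents, they construct an ex-ante proportional lottery whose allocations are EEFX and also give every agent $\frac{9}{10}$ of her MMS. To the best of our knowledge, the question was open for every $n \ge 4$.

Table~\ref{tab:known} lists the main related results for an arbitrary number of agents. Those with an exact ex-ante guarantee do not offer EEFX ex-post. Those with an EFX-type guarantee ex-post lose a factor of two ex-ante, and in addition either relax EFX by a factor of two or leave items unallocated.

\begin{table}[hbt!]
\centering
\begin{tabular}{ | m{3.2cm} || m{2.8cm} | m{5.2cm} | m{1.4cm} | }
\hline
Setting & Ex-ante & Ex-post & \\
\hline
\hline
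Additive goods & envy-free & envy-free up to one good (EF1) & \cite{FSV20, Aziz20} \\
\hline
Additive goods & proportional & $\frac{1}{2}$-MMS & \cite{BEF22} \\
\hline
Additive chores & proportional & $\frac{4}{3}$-MMS & \cite{LWZ26} \\
\hline
Subadditive goods & $\frac{1}{2}$-envy-free & $\frac{1}{2}$-EFX and EF1 & \cite{FMNP24} \\
\hline
Subadditive goods & $\frac{1}{2}$-proportional & EFX, some items unallocated & \cite{KPVVY25} \\
\hline
\end{tabular}
\caption{Earlier best of both worlds results that hold for every $n$.}
\label{tab:known}
\end{table}

There are also negative results. EFX is incompatible with ex-ante envy-freeness in the sense of stochastic dominance~\cite{KPVVY25}. With three agents, it is incompatible with the combination of ex-ante envy-freeness and ex-post Pareto optimality~\cite{Aziz26}.

Our starting point is a recent transformation of Feige~\cite{Feige26}, which adds an ex-ante guarantee to any algorithm that approximates the MMS. It draws a random cyclic shift of a fixed order of the agents, and lets the agents take large items in that order. The agent in position $r$ can always get one of her $r$ best items, and every agent is in each position with probability $\frac{1}{n}$. In this way she collects ex-ante her fair part of the value of the large items.

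\subsection{Our results}
\label{sec:results}

We answer the question positively for every $n$. The idea is to use the random priority order of~\cite{Feige26} for choosing {\em bundles}, and not only large items. If all agents agreed on one good partition, they could simply choose its parts in the random order. They do not agree, so we let each agent keep a private partition, and repeat the choice once for every item.

Each agent $i$ fixes a ranking of the items, by non-increasing value of the single items. For $S \subseteq [m]$, let $w_i(S)$ be the value under $v_i$ of the set of items whose ranks lie in $S$. Thus $w_i$ is $v_i$ with the items renamed, and $w_i(1) \ge \cdots \ge w_i(m)$. A {\em priority order} is a bijection $\pi : \agents \rightarrow [n]$, where $\pi(i)$ is the position of agent $i$. Our algorithm receives a priority order $\pi$, and proceeds in three phases.

\begin{enumerate}
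\item {\bf Greedy partitions.} Each agent $i$ starts with a list $P_i^0$ of $n$ empty sets. For $t = 1, \ldots, m$, she forms the list $Q_i^t$ by adding $t$ to the last set of $P_i^{t-1}$. She then sorts $Q_i^t$ by non-increasing $w_i$ value, and calls the sorted list $P_i^t$. We write $P_i^t[s]$ and $Q_i^t[s]$ for the sets with index $s$ in these lists.

\item {\bf Assigning turns.} Set $\pi_m = \pi$. For $t = m, m-1, \ldots, 1$, go over the agents in the order $\pi_t$, from position~1 to position~$n$. Agent $i$ claims an index $s \in [n]$ that maximizes $w_i(Q_i^t[s])$ among the indices not yet claimed at this step, and we set $\pi_{t-1}(i) = s$. This defines a new priority order $\pi_{t-1}$. Turn $t$ is assigned to the agent who claimed index $n$.

\item {\bf Picking.} For $t = 1, \ldots, m$, the agent who holds turn $t$ takes the first remaining item in her ranking.
\end{enumerate}

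Phase~1 is the longest processing time rule of Graham~\cite{Graham69}, and does not depend on $\pi$. Let $G_i(r) = w_i(P_i^m[r])$ be the value of the $r$th best part in the final greedy partition of agent $i$.

\begin{theorem}
\label{thm:main}
Suppose that all valuations are cancelable. For every priority order $\pi$, the algorithm above outputs an EEFX allocation in which $v_i(A_i) \ge G_i(\pi(i))$ for every agent $i$.
\end{theorem}

\begin{remark}
\label{rem:notvalue}
EEFX does not follow from the value guarantee. Take $n=2$ and additive values $31, 29, 20, 20, 20, 4, 4$. The greedy parts have values $69$ and $59$. The bundle $\{31,29\}$ has value $60$, yet it is not EEFX, because the other items are still worth $64$ after one of them is removed. So our proof has to construct the certificates.
\end{remark}

Averaging over positions gives our main result.

\begin{corollary}
\label{cor:main}
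For every $n$, and for valuations that are cancelable and subadditive (in particular, for additive valuations), there is a lottery that is ex-ante proportional and ex-post EEFX. It is uniform over a list of $n$ allocations, which can be computed with $O(nm)$ value queries and $O(nm \log m + n^3 m)$ further operations.
\end{corollary}

\begin{proof}
Run the algorithm on each of the $n$ cyclic shifts of a fixed priority order. All outcomes are EEFX, by Theorem~\ref{thm:main}. Each agent occupies each position once. Since $P_i^m$ is a partition of $[m]$, subadditivity gives
$$E[v_i(A_i)] \ge \frac{1}{n} \sum_{r=1}^n G_i(r) \ge \frac{1}{n} v_i(\items).$$
An agent needs $m$ queries and one sort for her ranking. In phase~1 she needs $m$ more queries and $O(nm)$ operations. Phases~2 and~3 take $O(n^2 m)$ operations for each priority order.
\end{proof}

Subadditivity cannot be dropped from the corollary. Consider two agents and two items, where each item alone has value~1 and the pair has value~3. This valuation is cancelable, and EEFX forces each agent to get one item.

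The mirror image of the algorithm works for chores. The MMS of an agent for chores is the minimum, over all partitions into $n$ parts, of the cost of the most costly part.

\begin{theorem}
\label{thm:chores}
For every $n$ and additive costs, there is a lottery that is ex-ante proportional and ex-post EEFX, and in which no agent ever has cost above $\frac{4}{3} - \frac{1}{3n}$ times her MMS. It is uniform over a list of $n$ allocations, computable in strongly polynomial time.
\end{theorem}

Thus EEFX can be added at no loss to the guarantee for chores in Table~\ref{tab:known}.

Our last result removes cancelability, at the price of a factor of two ex-ante. It uses the two-phase transformation of~\cite{Feige26}, with a new rule for deciding which items are large.

\begin{theorem}
\label{thm:subadditive}
For every $n$ and subadditive valuations, there is a lottery that is ex-ante $\frac{1}{2}$-proportional and ex-post EEFX.
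\end{theorem}

\section{Proofs of our main results}

Let $T_i \subseteq [m]$ be the set of turns that phase~2 assigns to agent $i$. The proof of Theorem~\ref{thm:main} has two parts. We first show that it suffices to analyse $T_i$, viewed as a bundle for the valuation $w_i$. This part follows earlier work: the reduction to a common ranking is due to Bouveret and Lema\^{i}tre~\cite{BL16}, and it was used for EEFX in~\cite{CGRSV23}. We include proofs, as we need it for cancelable valuations. The second part, which is the core of the proof, builds a certificate for $T_i$.

\subsection{Properties of cancelable valuations and of picking}
\label{sec:properties}

In this section and the next we fix an agent $i$. We write $w$, $P^t$, $Q^t$ and $T$ for $w_i$, $P_i^t$, $Q_i^t$ and $T_i$. The valuation $w$ is monotone and cancelable, with $w(1) \ge \cdots \ge w(m)$.

\begin{claim}
\label{cl:replace}
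Let $S \subseteq [m]$, and let $f : S \rightarrow [m]$ be injective. If $f(t) \le t$ for all $t \in S$, then $w(f(S)) \ge w(S)$. If $f(t) \ge t$ for all $t \in S$, then $w(f(S)) \le w(S)$.
\end{claim}

\begin{proof}
Suppose that $a \le b$, and that a set $U$ contains neither $a$ nor $b$. Start from $w(a) \ge w(b)$, and add the members of $U$ to both sides, one by one. By cancelability, $w(U \cup \{a\}) \ge w(U \cup \{b\})$.

For the first statement, go over $t \in S$ in increasing order and replace $t$ by $f(t)$. When we reach $t$, the other members of the current set are the images $f(t') < t$ of elements $t' < t$, and the elements of $S$ that exceed $t$. None of them equals $t$ or $f(t)$. So no replacement decreases the value. The second statement is the first one, applied to $f^{-1}$.
\end{proof}

In particular, for a nonempty set $S$ and every $t \in S$,
\begin{equation}
\label{eq:last}
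w(S \setminus \{t\}) \le w(S \setminus \{\max S\}).
\end{equation}

\begin{claim}
\label{cl:permutation}
Let $X, Y \subseteq [m]$ have equal size, and suppose that $|X \cap [j]| \ge |Y \cap [j]|$ for every $j$. Then some permutation $\varphi$ of $[m]$ satisfies $\varphi(Y) = X$, $\varphi(t) \le t$ for $t \in Y$, and $\varphi(t) \ge t$ for $t \notin Y$.
\end{claim}

\begin{proof}
Map $Y$ onto $X$ in increasing order, and do the same for their complements. If $t$ is the $k$th smallest member of $Y$, then $|X \cap [t]| \ge k$, and so $\varphi(t) \le t$. The complements satisfy the opposite inequalities on prefixes, and the same argument gives $\varphi(t) \ge t$ for $t \notin Y$.
\end{proof}

\begin{lemma}
\label{lem:picking}
The bundle $A_i$ produced in phase~3 satisfies $v_i(A_i) \ge w(T)$. Moreover, if $T$ is EEFX for $w$, then $A_i$ is EEFX for $v_i$.
\end{lemma}

\begin{proof}
Let $X$ be the set of ranks of the items of $A_i$, in the ranking of agent $i$. Only $t-1$ items are taken before turn $t$. So if $t \in T$, the item that she takes at turn $t$ has rank at most $t$. Hence $|X| = |T|$, and $|X \cap [j]| \ge |T \cap [j]|$ for every $j$. Take $\varphi$ from Claim~\ref{cl:permutation}, with $Y = T$. By Claim~\ref{cl:replace}, $v_i(A_i) = w(X) \ge w(T)$.

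Let $B_1, \ldots, B_{n-1}$ be a certificate for $T$. The sets $\varphi(B_1), \ldots, \varphi(B_{n-1})$ partition $[m] \setminus X$. For $t \in B_j$, Claim~\ref{cl:replace} gives
$$w(\varphi(B_j) \setminus \{\varphi(t)\}) \le w(B_j \setminus \{t\}) \le w(T) \le w(X).$$
So these sets are a certificate for $X$. Renaming ranks as items gives a certificate for $A_i$.
\end{proof}

The only property of the choices in phase~2 that we need is the basic guarantee of a priority order.

\begin{claim}
\label{cl:priority}
For every $t \in [m]$, it holds that $w(Q^t[\pi_{t-1}(i)]) \ge w(P^t[\pi_t(i)])$.
\end{claim}

\begin{proof}
Let $r = \pi_t(i)$. Since $P^t$ is the sorted version of $Q^t$, at least $r$ indices $s$ have $w(Q^t[s]) \ge w(P^t[r])$. Only $r-1$ indices are claimed before agent $i$ chooses, so one of these is available to her.
\end{proof}

\subsection{Constructing the certificates}
\label{sec:certificate}

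Phase~2 runs backwards in time, but we analyse it forwards. We keep a partition of the turns seen so far, one part of which consists of the turns of agent $i$. Each part is paired with a set of her greedy partition. Her own part is worth at least as much as its partner, and every other part is worth at most as much as its partner. When read forwards, Claim~\ref{cl:priority} says that she only moves to partners of lower or equal value. Such a move preserves both kinds of inequality.

\begin{lemma}
\label{lem:certificate}
For every $t \in \{0, \ldots, m\}$ there is a list $C^t[1], \ldots, C^t[n]$ of sets that partition $[t]$, with $C^t[\pi_t(i)] = T \cap [t]$, such that:
\begin{enumerate}
\item[(a)] $w(T \cap [t]) \ge w(P^t[\pi_t(i)])$.
\item[(b)] $w(C^t[s]) \le w(P^t[s])$ for every $s \ne \pi_t(i)$.
\item[(c)] $w(C^t[s] \setminus \{\max C^t[s]\}) \le w(T \cap [t])$ for every $s \ne \pi_t(i)$ with $C^t[s] \ne \emptyset$.
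\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ all sets are empty. Given $C^{t-1}$, we build $C^t$ in two steps. Let $q = \pi_{t-1}(i)$.

{\bf Adding turn $t$.} Let $D$ be the list obtained from $C^{t-1}$ by adding $t$ to the set with index $n$. Turn $t$ belongs to agent $i$ exactly when $q = n$. Hence $D[q] = T \cap [t]$.

The list $Q^t$ is obtained from $P^{t-1}$ in the same way, and $t$ belongs to neither $C^{t-1}[n]$ nor $P^{t-1}[n]$. By cancelability, the inequality between these two sets survives the addition of $t$ to both. The other sets do not change. Therefore
\begin{equation}
\label{eq:D}
w(D[q]) \ge w(Q^t[q]), \qquad \mbox{and} \qquad w(D[s]) \le w(Q^t[s]) \ \mbox{ for all } s \ne q.
\end{equation}

Next we check the inequality in (c) for the sets $D[s]$ with $s \ne q$. If $s \ne n$, then the set did not change, and $w(T \cap [t]) \ge w(T \cap [t-1])$ by monotonicity. If $s = n \ne q$, then $\max D[n] = t$, and
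$$w(D[n] \setminus \{t\}) = w(C^{t-1}[n]) \le w(P^{t-1}[n]) \le w(P^{t-1}[q]) \le w(T \cap [t-1]).$$
The three inequalities use (b), the fact that $P^{t-1}$ is sorted, and (a), respectively. Thus (c) holds in this case as well.

{\bf Reordering.} Apply to $D$ the permutation that sorts $Q^t$ into $P^t$, and call the result $D'$. Let $a$ be the index to which $q$ is moved, so that $D'[a] = T \cap [t]$ and $P^t[a] = Q^t[q]$. By~(\ref{eq:D}), we have $w(D'[a]) \ge w(P^t[a])$, and $w(D'[s]) \le w(P^t[s])$ for all $s \ne a$.

Let $b = \pi_t(i)$. Claim~\ref{cl:priority} states that $w(P^t[a]) \ge w(P^t[b])$. If $a = b$, take $C^t = D'$. Otherwise, obtain $C^t$ from $D'$ by exchanging the sets with indices $a$ and $b$. Then $C^t[b] = T \cap [t]$, and
$$w(C^t[b]) = w(D'[a]) \ge w(P^t[a]) \ge w(P^t[b]),$$
$$w(C^t[a]) = w(D'[b]) \le w(P^t[b]) \le w(P^t[a]).$$
This proves (a) and (b). Property (c) concerns only the sets themselves, so reordering does not affect it.
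\end{proof}

We can now prove Theorem~\ref{thm:main}.

\medskip

\begin{proof}
Apply Lemma~\ref{lem:certificate} with $t = m$, and recall that $\pi_m = \pi$. By (a), $w(T) \ge G_i(\pi(i))$. The $n-1$ sets $C^m[s]$ with $s \ne \pi(i)$ partition $[m] \setminus T$. By (c) and inequality~(\ref{eq:last}), they form a certificate for $T$. Lemma~\ref{lem:picking} transfers both conclusions to $A_i$. As $i$ was an arbitrary agent, the theorem follows.
\end{proof}

The proof of Theorem~\ref{thm:chores} reverses the inequalities of this argument, and is given in Appendix~\ref{app:chores}.

\subsection{A transformation for subadditive valuations}
\label{sec:subadditive}

To prove Theorem~\ref{thm:subadditive}, we use the following result as a blackbox.

\begin{theorem}[Akrami and Rathi~\cite{AR25}]
\label{thm:AR}
For any number of agents with monotone valuations over a set of goods, an EEFX allocation exists.
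\end{theorem}

We call an item $e$ {\em large} for agent $i$ if the bundle $\{e\}$ is EEFX for $v_i$ in the original instance. Given a priority order, we proceed as follows.

\begin{enumerate}
\item Go over the agents in the priority order. If items remain, agent $i$ examines a remaining item that is most valuable to her. If it is large for her, she takes it and leaves. Otherwise she stays.
\item Apply Theorem~\ref{thm:AR} to the agents who stayed and the items that remain. If no agent stayed, give the remaining items to an arbitrary agent.
\end{enumerate}

\begin{claim}
\label{cl:expost}
The resulting allocation is EEFX in the original instance.
\end{claim}

\begin{proof}
An agent who left holds a large item. If she is later given more items, we delete these from her certificate, which remains valid by monotonicity. An agent who stayed has a certificate in the smaller instance. We extend it by one singleton set for each item taken in step~1. Singleton sets satisfy the condition of Definition~\ref{def:EEFX}, because $v_i(\emptyset) = 0$.
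\end{proof}

The next claim says that an agent loses nothing by declining an item that is not large.

\begin{claim}
\label{cl:decline}
If $A$ is EEFX for a monotone valuation $v$ and $\{e\}$ is not, then $v(A) \ge v(e)$.
\end{claim}

\begin{proof}
Suppose that $v(A) < v(e)$. Then $e \notin A$, so $e$ lies in some set $B$ of a certificate for $A$. If $B$ contained another item $e'$, we would have $v(B \setminus \{e'\}) \ge v(e) > v(A)$, which is not allowed. So $B = \{e\}$. Replacing $B$ by $A$ in this certificate gives a certificate for $\{e\}$, a contradiction.
\end{proof}

We now prove Theorem~\ref{thm:subadditive}.

\medskip

\begin{proof}
Use a uniformly random cyclic shift of a fixed priority order. Claim~\ref{cl:expost} gives the ex-post guarantee.

Fix an agent with valuation $v$. Let $x_1 \ge x_2 \ge \cdots$ be her values for the single items, with $x_r = 0$ for $r > m$. Let $Y_r$ be the value that she receives in the shift that puts her in position $r$. For $r \le m$, she examines an item of value at least $x_r$ in that shift. Either she takes this item, or Claim~\ref{cl:decline} applies to it and to her final bundle. Hence $Y_r \ge x_r$ for every $r$.

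Let $Y = \min_r Y_r$. Take a bundle $A$ of value $Y$ that she receives, together with a certificate for it. If a set $B$ of the certificate contains two distinct items $e$ and $e'$, then
$$v(B) \le v(B \setminus \{e\}) + v(e) \le v(B \setminus \{e\}) + v(B \setminus \{e'\}) \le 2Y.$$
Suppose that $h$ sets of the certificate are singletons. Their values sum to at most $x_1 + \cdots + x_h$. Each of the other $n-h$ sets of the partition (including $A$) has value at most $2Y$. By subadditivity,
$$v(\items) \le \sum_{r=1}^h x_r + 2(n-h)Y \le 2\sum_{r=1}^n Y_r.$$
So her expected value $\frac{1}{n}\sum_r Y_r$ is at least $\frac{1}{2n} v(\items)$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} holds for every priority order, and so it has content also without randomization. The agent who is placed first gets at least her proportional share (if her valuation is subadditive), while the allocation remains EEFX for everyone. If the same items are divided in each of $n$ periods, the cyclic shifts give a schedule that is EEFX in every period and proportional over the whole horizon.

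Cancelability is what lets us add the same item to two different sets and keep the comparison between them. For general subadditive valuations we obtain only half of the proportional share, and we do not know whether this loss is necessary. Theorem~\ref{thm:subadditive} is also only an existence result.

In phase~2, an agent evaluates only the sets of her own greedy partition. We therefore have no control over her value for the bundles that the others actually receive, and our lottery need not be ex-ante envy-free. We leave open whether EEFX is compatible with ex-ante envy-freeness. Appendix~\ref{app:ordinal} shows that it is not compatible with the ordinal version of proportionality.

Finally, we treat goods and chores separately. If both kinds of items are present, the natural greedy rule handles them by decreasing absolute value. Different agents may then interleave goods and chores differently, whereas phase~2 needs all agents to make the same kind of move at step $t$.

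\begin{appendix}

\section{The proof for chores}
\label{app:chores}

Here we prove Theorem~\ref{thm:chores}. Each agent ranks the chores by non-increasing cost, and $w_i$ now denotes $c_i$ with the chores renamed by their ranks. Phase~1 is unchanged, so each chore is added to a part of least cost. The other two phases change as follows.

\begin{itemize}
\item In phase~2, at step $t$ we go over the agents from position $n$ down to position~1 of $\pi_t$. Agent $i$ claims an unclaimed index $s$ that {\em minimizes} $w_i(Q_i^t[s])$. As before, $\pi_{t-1}(i) = s$, and turn $t$ goes to the agent who claimed index $n$.
\item In phase~3, the turns are played in the order $t = m, \ldots, 1$. The holder of turn $t$ takes the {\em last} remaining chore in her ranking.
\end{itemize}

Fix an agent $i$, and drop her subscript as before. If $\pi_t(i) = r$, then $r$ indices are available when she chooses. The least costly of any $r$ sets of $Q^t$ costs at most $w(P^t[r])$. So Claim~\ref{cl:priority} is replaced by
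\begin{equation}
\label{eq:priorityChores}
w(Q^t[\pi_{t-1}(i)]) \le w(P^t[\pi_t(i)]).
\end{equation}

\begin{lemma}
\label{lem:certificateChores}
For every $t \in \{0, \ldots, m\}$ there is a list $C^t[1], \ldots, C^t[n]$ of sets that partition $[t]$, with $C^t[\pi_t(i)] = T \cap [t]$, such that:
\begin{enumerate}
\item[(a)] $w(T \cap [t]) \le w(P^t[\pi_t(i)])$.
\item[(b)] $w(C^t[s]) \ge w(P^t[s])$ for every $s \ne \pi_t(i)$.
\item[(c)] If $S = T \cap [t]$ is nonempty, then $w(S \setminus \{\max S\}) \le w(C^t[s])$ for every $s \ne \pi_t(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. For the inductive step, define $q$, $D$, $D'$, $a$, $b$ and $C^t$ exactly as in the proof of Lemma~\ref{lem:certificate}. By additivity, $w(D[q]) \le w(Q^t[q])$, and $w(D[s]) \ge w(Q^t[s])$ for all $s \ne q$.

We check (c). If $q \ne n$, then the set of agent $i$ does not change and the other sets can only grow, so (c) is preserved. If $q = n$, then $t$ is the largest member of $T \cap [t]$, and for every $s \ne n$,
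$$w(T \cap [t-1]) \le w(P^{t-1}[n]) \le w(P^{t-1}[s]) \le w(C^{t-1}[s]) = w(D[s]).$$

It remains to check (a) and (b) when $a \ne b$. By~(\ref{eq:priorityChores}), $w(P^t[a]) \le w(P^t[b])$. Therefore
$$w(C^t[b]) = w(D'[a]) \le w(P^t[a]) \le w(P^t[b]),$$
$$w(C^t[a]) = w(D'[b]) \ge w(P^t[b]) \ge w(P^t[a]),$$
as required.
\end{proof}

We now prove Theorem~\ref{thm:chores}.

\medskip

\begin{proof}
Let $X$ be the set of ranks of the chores in $A_i$. At turn $t$ there are $t$ chores left, so a chore that agent $i$ takes at this turn has rank at least $t$. Hence $|T \cap [j]| \ge |X \cap [j]|$ for every $j$. Apply Claim~\ref{cl:permutation} with $T$ in the role of $X$ and $X$ in the role of $Y$, and invert the resulting permutation. This gives a permutation $\varphi$ with $\varphi(T) = X$, $\varphi(t) \ge t$ for $t \in T$, and $\varphi(t) \le t$ for $t \notin T$.

For every $t \in T$ and every $s \ne \pi(i)$, Claim~\ref{cl:replace}, inequality~(\ref{eq:last}) and Lemma~\ref{lem:certificateChores}(c) give
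$$w(X \setminus \{\varphi(t)\}) \le w(T \setminus \{t\}) \le w(T \setminus \{\max T\}) \le w(C^m[s]) \le w(\varphi(C^m[s])).$$
The sets $\varphi(C^m[s])$ with $s \ne \pi(i)$ partition $[m] \setminus X$. So they form a certificate, and $A_i$ is EEFX.

By Lemma~\ref{lem:certificateChores}(a), we also have $c_i(A_i) = w(X) \le w(T) \le w(P^m[\pi(i)])$. Averaging over the $n$ cyclic shifts gives $E[c_i(A_i)] \le \frac{1}{n} c_i(\items)$. Graham~\cite{Graham69} proved that when jobs are taken by non-increasing size and each is placed on a least loaded one of $n$ identical machines, the largest load is at most $\frac{4}{3} - \frac{1}{3n}$ times the optimum. Thus every set of $P^m$ costs at most this multiple of the MMS of agent $i$. The running time is as in Corollary~\ref{cor:main}, and only additions and comparisons of costs are needed.
\end{proof}

\section{A note on ordinal ex-ante guarantees}
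\label{app:ordinal}

The lotteries of~\cite{FSV20, Aziz20} satisfy an ordinal strengthening of proportionality: for every $k$, each agent receives in expectation at least $\frac{k}{n}$ of her $k$ best items. Corollary~\ref{cor:main} cannot be strengthened in this way.

\begin{proposition}
\label{pro:ordinal}
There is an instance with two additive agents and four goods in which one of the agents does not receive her best item in any EEFX allocation.
\end{proposition}

\begin{proof}
Let the values of $e_1, e_2, e_3, e_4$ be $10, 3, 2, 1$ for agent~1, and $6, 5, 4, 3$ for agent~2. With two agents, the only possible certificate is the bundle of the other agent. Suppose that agent~2 receives $e_1$. If she receives an additional item, then the condition of agent~1 fails, since agent~1 has value at most $6$ and values $e_1$ at $10$. If she receives only $e_1$, then her own condition fails, since $6 < 5 + 4$.
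\end{proof}

In particular, in this instance no lottery over EEFX allocations gives each item to each agent with equal probability. This explains why the usual approach, which fixes a symmetric fractional allocation and then rounds it, does not yield our result.

\end{appendix}

\end{document}
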